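\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\del}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1: #2.}}

\title[H\"older continuity in superquadratic mean field games]{H\"older continuity in superquadratic mean field games with couplings of arbitrary power growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove H\"older estimates for the value function of time-dependent second order mean field games whose Hamiltonian grows like $|\grad u|^p$, $p>2$, and whose local coupling grows like $m^\alpha$. The exponent $\alpha$ and the dimension are arbitrary, and the diffusion may degenerate. The spatial H\"older exponent is the scale-invariant one, $\frac{p-2}{p-1}$, and it improves to any number below $1$ on scales where the diffusion is negligible. For constant diffusion on the torus we deduce that there is exactly one continuous equilibrium, and that the value functions converge uniformly as the viscosity vanishes. The proof combines an energy inequality for truncations with a Liouville theorem for first order games.
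\end{abstract}

\maketitle

\section{Introduction}

This article concerns the mean field game system of Lasry and Lions \cite{ll},
\begin{align}
\del_t u - A:\grad^2 u + H(t,x,\grad u) &= f(t,x,m), \label{eq:HJ}\\
\del_t m + \del_{ij}(A_{ij}m) + \div\big(m\,H_\xi(t,x,\grad u)\big) &= 0, \label{eq:FP}
\end{align}
for a value function $u$ and a density of players $m\geq 0$, with $t\in[0,T]$ and $x$ in a subset of $\R^n$. We have reversed the time of the game, so the natural data are $u(0)$ and $m(T)$. The model to keep in mind is
\[ H = a(t,x)|\xi|^p + b(t,x)\cdot\xi + V(t,x), \qquad f = c(t,x)\,m^\alpha, \qquad p>2,\quad \alpha>0, \]
with continuous coefficients, $a,c>0$, and a matrix $A\geq0$ which may vanish.

The energy of the game bounds the right-hand side of \eqref{eq:HJ} in $L^{1+1/\alpha}$. When $\alpha$ or $n$ is large, a Hamilton-Jacobi equation with such a source can have unbounded solutions. We will prove that $u$ is nevertheless H\"older continuous, for every $\alpha$ and every $n$.

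Write $z=(t,x)$, $p'=\frac{p}{p-1}$ and
\[ \beta := \frac{p-2}{p-1}. \]
Fix $\Lambda\geq1$. Our hypotheses are the following.
\begin{itemize}
\item[(A)] $A(z)$ is continuous and symmetric, $0\leq A\leq \nu I$ for some $\nu\in[0,\Lambda]$, and $|\grad A|\leq\Lambda$.
\item[(B)] $H_\infty(z,\xi)$ is positively $p$-homogeneous in $\xi$, is continuous together with its first two $\xi$-derivatives, and has $\grad_\xi^2H_\infty>0$ for $\xi\neq0$. The function $c(z)$ is continuous and positive. The function $g\in C([0,\infty))\cap C^2((0,\infty))$ satisfies
\begin{equation}\label{eq:g}
0<\Lambda^{-1}g(m)\leq mg'(m)\leq\Lambda g(m), \qquad m^2|g''(m)|\leq\Lambda g(m) \qquad (m>0).
\end{equation}
\item[(C)] $H$, $H_\xi$ and $f$ are continuous, and for each $\eps>0$ there is $C_\eps$ with
\[ |H-H_\infty|+|H_\xi-\del_\xi H_\infty|^{p'}\leq\eps|\xi|^p+C_\eps, \qquad |f(z,m)-c(z)g(m)|\leq\eps g(m)+C_\eps. \]
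\end{itemize}
Thus only the leading part of $H$ has to be convex, and only the leading part of $f$ has to be increasing. A constant is called \emph{structural} if it depends only on $n$, $p$, $T$, $\Lambda$, $H_\infty$, $c$ and the numbers $C_\eps$. It does not otherwise depend on $A$, $\nu$, $H$, $f$ or $g$.

\begin{theorem}[Main Theorem]\label{th:main}
Let $p>2$, $0<\theta<1$ and $0<s<T/2$, and assume {\rm(A)--(C)} on $[0,T]\times\overline{B}_2$. Let $(u,m)$ be a classical solution of \eqref{eq:HJ}--\eqref{eq:FP} there, with $\sup_t\|u(t)\|_{L^1(B_2)}\leq\Lambda$. Then
\begin{equation}\label{eq:main}
|u(z)-u(z')|\leq C\Big(|z-z'|^\theta+\nu^{\frac1{p-1}}\big(|x-x'|+\sqrt{\nu|t-t'|}\big)^{\beta}\Big)
\end{equation}
for all $z,z'\in[s,T-s]\times B_1$, where $C$ depends only on $\theta$, $s$ and the structure.

If $|\grad u(0,\cdot)|\leq\Lambda$, the time interval may start at $0$. If $g(m(T,\cdot))\leq\Lambda$, it may end at $T$.
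\end{theorem}

By a classical solution we mean that $u\in C^{1,2}$ solves \eqref{eq:HJ}, that $m\geq0$ is continuous, and that
\begin{equation}\label{eq:weakFP}
\Big[\int m\psi\,dx\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int m\big(\del_t\psi-A:\grad^2\psi+H_\xi(z,\grad u)\cdot\grad\psi\big)
\end{equation}
for all $t_1<t_2$ and all $\psi\in C^{1,2}$ compactly supported in space.

Classical solutions are not known to exist in general. However, \eqref{eq:main} is uniform enough to survive approximation, and it yields the following statement about the actual equilibria of the game.

\begin{theorem}\label{th:global}
Let $p>2$ and $\alpha>0$, and assume {\rm(A)--(C)} on $[0,T]\times\T^n$ with $g(m)=m^\alpha$ and $A\geq0$ constant. Let $H$ be convex in $\xi$, let $f$ be strictly increasing in $m$, and let both be locally H\"older continuous. Given $u_0$ Lipschitz and $0\leq m_T\in L^\infty$, there is exactly one continuous equilibrium $(u,m)$. It satisfies \eqref{eq:main} on all of $[0,T]\times\T^n$, for every $\theta<1$, and
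\begin{equation}\label{eq:morrey}
\iint_{|t-t_0|<r^2,\ |x-x_0|<r} m^{1+\alpha}\leq C\,r^{\,n+2-p'(1+1/\alpha)} \qquad\text{for all $(t_0,x_0)$ and $0<r\leq1$.}
\end{equation}
The constants are uniform over $0\leq A\leq\Lambda I$. If $A_j\to A$, the corresponding equilibria satisfy $u_j\to u$ uniformly and $m_j\to m$ in $L^1$.
\end{theorem}

Here a \emph{continuous equilibrium} is a pair with $u\in C([0,T]\times\T^n)$, $u(0)=u_0$, $0\leq m\in L^{1+\alpha}$ and $(1+m)|\grad u|^p\in L^1$, such that:
\begin{itemize}
\item[(i)] $\del_tu-A:\grad^2u+H(z,\grad u)\leq f(z,m)$ in the sense of distributions;
\item[(ii)] $\del_tu-A:\grad^2u+H(z,\grad u)\geq f(z,0)$ in the viscosity sense;
\item[(iii)] $t\mapsto m(t)$ is a weakly continuous curve of measures, $m(T)=m_T$, and \eqref{eq:weakFP} holds;
\item[(iv)] $\int u(T)\,m_T-\int u_0\,dm(0)=\iint m\big(f(z,m)+H_\xi(z,\grad u)\cdot\grad u-H(z,\grad u)\big)$.
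\end{itemize}
Conditions (i), (iii) and (iv) define the weak solutions of Cardaliaguet, Graber, Porretta and Tonon \cite{cgpt}. Under the hypotheses of that paper they determine $m$, and they determine $u$ almost everywhere on $\{m>0\}$. So whenever both sets of hypotheses hold, every weak solution agrees on $\{m>0\}$ with a H\"older continuous function. Condition (ii), used by Cardaliaguet \cite{c} for $A=0$, selects $u$ in the region with no players.

The need to handle the source $f(m)$ was a motivation for the H\"older estimates of Cardaliaguet and Silvestre \cite{cs}, and for those of Stokols and Vasseur \cite{sv}, who built on the De Giorgi method of Chan and Vasseur \cite{cv}. These estimates require a source in $L^q$ with $q>1+n/p$. For the game this means $\alpha<p/n$, and that is the range in which boundedness and continuity of $u$ are obtained in \cite{cgpt}. Beyond it, the bounds on $u$ and the stability results of \cite{cgpt} are in Lebesgue norms with finite exponent.

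For $A=I$ there is also the maximal regularity theory of Cirant and Goffi \cite{cg} and Cirant \cite{ci}, whose endpoint was recently treated by Kong and Zeng \cite{kz}. According to Goffi's survey \cite{go}, for $p>2$ it gives smooth solutions when
\[ \alpha<\frac{p'\,[(n+2)(p-1)-2]}{(n+2-p')\,[n(p-1)-2]}. \]
This threshold is again of order $1/n$. For arbitrary $\alpha$, $n$ and $T$, smoothness is known for $H=|\xi|^2$, by the Hopf-Cole transform \cite{cllp}, and for $p<\frac{n+2}{n+1}$; see \cite{go}. For first order games with regular data more is available, through the elliptic equation found by Lions \cite{mu,po} or through optimal transport \cite{ls}. Stationary first order games are treated in \cite{adgu}. These first order arguments do not allow a diffusion.

To our knowledge, Theorem~\ref{th:main} is the first pointwise bound for time-dependent superquadratic second order games with no restriction on $\alpha$ and $n$. When $A=I$, $H=|\xi|^p$ and $f=m^\alpha$, the system is preserved by
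\[ u\mapsto r^{-\beta}u(r^2t,rx),\qquad m\mapsto r^{p'/\alpha}m(r^2t,rx). \]
Estimates \eqref{eq:main} and \eqref{eq:morrey} therefore say that no singularity can be stronger than a self-similar one. We do not decide whether singularities occur, so we claim neither smoothness nor optimality of $\beta$.

We make no attempt to improve the integrability of $f(m)$. Instead we magnify the solution where its H\"older quotient is largest, as Cirant and Verzini \cite{cve} and Cirant \cite{ci} do for a single equation. If the quotient is large, the diffusion disappears in the limit. The coupling does not disappear, and the two main steps deal with it.

First, we compare $(u,m)$ with a smooth function and the density which that function would generate. The computation is the monotonicity identity of \cite{ll}, localized by a truncation. As in \cite{sv}, the second order terms are only an error, controlled by the superquadratic term. It follows that the limit is a viscosity solution of Lions' elliptic equation in space-time, in the sense considered in \cite[Section 6]{c}. No compactness for $m$ is needed.

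Second, we show that solutions of this equation with a sublinear modulus of continuity are constant. The cost of travelling between two points of space-time is linear along rays. After adding a small concave function of the elapsed time, it is strictly concave in a direction in which the equation is elliptic. That is enough for the doubling argument of Ishii and Lions \cite{il}. We conclude that the limit obeys the Hopf-Lax formula, as though there were no other players.

Section~\ref{sec:energy} contains the energy inequalities, and Section~\ref{sec:limit} uses them to identify the limiting equation. The Liouville theorem is in Section~\ref{sec:liouville}. Theorem~\ref{th:main} is proved in Section~\ref{sec:main} and Theorem~\ref{th:global} in Section~\ref{sec:global}.

We write $\grad,\grad^2$ for derivatives in $x$, and $D,D^2$ for derivatives in $(t,x)$. The value of $C$ may change at each occurrence. Since $\xi\cdot\del_\xi H_\infty=pH_\infty$ and $p>2$, hypotheses (B) and (C) give a structural $C_0$ with
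\begin{equation}\label{eq:growth}
\begin{gathered}
C_0^{-1}|\xi|^p-C_0\leq H\leq C_0(1+|\xi|^p),\qquad |H_\xi|\leq C_0(1+|\xi|^{p-1}),\\
\xi\cdot H_\xi\geq2H-C_0,\qquad C_0^{-1}g-C_0\leq f\leq C_0(1+g).
\end{gathered}
\end{equation}

\section{The Energy Inequalities}\label{sec:energy}

There are two inequalities. The first is of Caccioppoli type: a bound on $u$ controls the energy, with no information on the mass of $m$. Observe that if $g(1)=1$, then \eqref{eq:g} gives
\begin{equation}\label{eq:glower}
g(m)\geq\min(m^\Lambda,m^{1/\Lambda}).
\end{equation}

\begin{lemma}[First Energy Inequality]\label{th:energy1}
Let $J\subseteq[-2,2]$ be a closed interval and let $(u,m)$ be a classical solution on $J\times B_2$. Assume \eqref{eq:g}, \eqref{eq:growth}, $g(1)=1$, and $|u|+|A|+|\grad A|\leq N$. If the right endpoint of $J$ is less than $2$, assume that $m\leq N$ at that time. Then
\[ \iint_{(J\cap[-1,1])\times B_1}(1+m)\big(1+g(m)+|\grad u|^p\big)\leq C(n,p,\Lambda,C_0,N). \]
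\end{lemma}

\begin{proof}
Take a smooth $0\leq\eta\leq1$, supported in $(-2,2)\times B_2$ and equal to $1$ on $[-\frac32,\frac32]\times B_{3/2}$. Put $b=p(\Lambda+1)$ and $\psi=\eta^b(u+N)\geq0$. By \eqref{eq:HJ}, \eqref{eq:growth} and Young's inequality,
\begin{align*}
\del_t\psi-A:\grad^2\psi+H_\xi\cdot\grad\psi
&\geq\eta^b(f+H_\xi\cdot\grad u-H)-C\eta^{b-2}-C\eta^{b-1}|\grad u|^{p-1}\\
&\geq C^{-1}\eta^b\big(g(m)+|\grad u|^p\big)-C\eta^{b-p}.
\end{align*}
Apply \eqref{eq:weakFP} on $J$. The left endpoint contributes a non-positive term and the right endpoint a bounded one, so
\[ \iint\eta^bm\big(g(m)+|\grad u|^p\big)\leq C+C\iint\eta^{b-p}m. \]
Our choice of $b$ and \eqref{eq:glower} give $(\eta^{b-p}m)^{1+1/\Lambda}\leq\eta^b(1+mg(m))$. Hence the last integral can be absorbed, and the left-hand side is bounded. This also bounds $m$ and $g(m)$ in $L^1(\{\eta=1\})$, because each is at most $1+mg(m)$.

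Now multiply \eqref{eq:HJ} by $\zeta^2$, where $\zeta$ is a cutoff supported in $\{\eta=1\}$ and equal to $1$ on $[-1,1]\times B_1$. Integrating by parts once in each of the first two terms gives
\[ \iint\zeta^2|\grad u|^p\leq C+C\iint\zeta|\grad u|. \]
Young's inequality finishes the proof.
\end{proof}

The second inequality is needed only in the limit of small diffusion, so we state it for sequences. Let $I$ be one of $\R$, $[0,\infty)$, $(-\infty,0]$. In the last two cases we call $\{t=0\}$ the \emph{initial face} and the \emph{final face}, respectively. Let $\bar H=H_\infty(z_*,\cdot)$ for some point $z_*$.

A \emph{blow-up sequence} consists of classical solutions $(u_k,m_k)$ on $(I\cap[-R_k,R_k])\times B_{R_k}$, with $R_k\to\infty$. Their data $A_k,H_k,f_k,g_k$ are required to satisfy \eqref{eq:g} and \eqref{eq:growth} uniformly, with $g_k(1)=1$ and $g_k\to\bar g$ in $C^1_{\rm loc}((0,\infty))$. We also require, locally uniformly on $I\times\R^n$, that
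\begin{equation}\label{eq:blowup}
\begin{gathered}
u_k\to v,\qquad |A_k|+|\grad A_k|\to0,\qquad |f_k-g_k|\leq o(1)(1+g_k),\\
|H_k-\bar H|+|\del_\xi H_k-\bar H_\xi|^{p'}\leq o(1)(1+|\xi|^p).
\end{gathered}
\end{equation}
Lastly, $v$ must be constant on an initial face, and $m_k$ must tend to $0$ locally uniformly on a final face. We call $v$ a \emph{blow-up limit}.

The function $\mu:=\bar g^{-1}$ is $C^1$ on $(0,\infty)$, and $\mu,\mu'>0$. For $P=(P_0,\xi)\in\R^{1+n}$ let
\[ \cH(P):=P_0+\bar H(\xi). \]
A function $\varphi\in C^2$ with $\cH(D\varphi)>0$ solves the first order version of \eqref{eq:HJ} with density $\sigma=\mu(\cH(D\varphi))$. The error it makes in \eqref{eq:FP} is
\[ \Q\varphi:=\del_t\sigma+\div\big(\sigma\bar H_\xi(\grad\varphi)\big)=\tr\big(\M(D\varphi)D^2\varphi\big), \]
where
\begin{equation}\label{eq:M}
\M(P):=\mu'(\cH(P))\,(1,\bar H_\xi(\xi))\otimes(1,\bar H_\xi(\xi))+\mu(\cH(P))\begin{pmatrix}0&0\\0&\grad^2_\xi\bar H(\xi)\end{pmatrix}.
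\end{equation}
This matrix is continuous and non-negative on $\{\cH>0\}$, and it is positive definite when $\xi\neq0$.

\begin{lemma}[Second Energy Inequality]\label{th:energy2}
Consider a blow-up sequence. Let $B\subset\R^{1+n}$ be a ball whose closure meets no initial face, and let $U=B\cap(I\times\R^n)$. Let $\varphi\in C^2(\overline U)$ satisfy $\cH(D\varphi)>0$ on $\overline U$. Let $\Phi$ be smooth and non-decreasing, and suppose that $\Phi(u_k-\varphi)$ vanishes near $\del B$ for large $k$. If $B$ meets a final face, suppose also that $\Phi\geq0$. Then
\[ \iint_U\Phi(v-\varphi)\,\Q\varphi\geq0. \]
\end{lemma}

\begin{proof}
Set $w=u_k-\varphi$, $\psi=\Phi(w)$ and $\sigma=\mu(\cH(D\varphi))\in C^1(\overline U)$. The functions $w$ are uniformly bounded, and $\cH(D\varphi)=g_k(\sigma)+o(1)$ uniformly on $U$. The chain rule, \eqref{eq:HJ} and \eqref{eq:blowup} give
\begin{equation}\label{eq:chain}
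\del_t\psi-A_k:\grad^2\psi=\Phi'(w)\big[g_k(m_k)-g_k(\sigma)-\bar H(\grad u_k)+\bar H(\grad\varphi)\big]+E_k,
\end{equation}
with $|E_k|\leq o(1)(1+g_k(m_k)+|\grad u_k|^p)$. The term $\Phi''(w)A_k\grad w\cdot\grad w$ is part of $E_k$, which is possible because $p>2$. By Lemma~\ref{th:energy1}, the three quantities
\[ \iint_U(m_k+\sigma)|E_k|,\qquad \iint_U m_k\big|(\del_\xi H_k-\bar H_\xi)(\grad u_k)\big||\grad\psi|,\qquad \iint_U|\div(\sigma A_k)||\grad\psi| \]
tend to zero. Convexity of $\bar H$ gives
\begin{equation}\label{eq:convex}
\bar H_\xi(\grad\varphi)\cdot\grad w\leq\bar H(\grad u_k)-\bar H(\grad\varphi)\leq\bar H_\xi(\grad u_k)\cdot\grad w.
\end{equation}

Let $\Sigma$ be the part of the final face inside $B$, possibly empty. Insert \eqref{eq:chain} into \eqref{eq:weakFP} and use the right half of \eqref{eq:convex}:
\[ \int_\Sigma m_k\psi\geq\iint_U m_k\Phi'(w)\big[g_k(m_k)-g_k(\sigma)\big]-o(1). \]
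Next multiply \eqref{eq:chain} by $\sigma$, integrate by parts, and use the left half of \eqref{eq:convex}:
\begin{align*}
\int_\Sigma\sigma\psi-\iint_U\psi\,\Q\varphi&=\iint_U\sigma\big(\del_t\psi+\bar H_\xi(\grad\varphi)\cdot\grad\psi\big)\\
&\leq\iint_U\sigma\Phi'(w)\big[g_k(m_k)-g_k(\sigma)\big]+o(1).
\end{align*}
Together these yield
\[ \iint_U\psi\,\Q\varphi\geq\iint_U\Phi'(w)(m_k-\sigma)\big[g_k(m_k)-g_k(\sigma)\big]+\int_\Sigma(\sigma-m_k)\psi-o(1). \]
The first term on the right is non-negative since $g_k$ is increasing. The second is non-negative for large $k$, since $\psi\geq0$ and $m_k\to0$ on $\Sigma$. Let $k\to\infty$.
\end{proof}

\section{The limiting equation}\label{sec:limit}

The density does not appear in the conclusion of Lemma~\ref{th:energy2}. By concentrating the truncation near a contact point, we can turn that conclusion into pointwise information on $v$ alone.

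\begin{proposition}\label{th:limit}
Let $v$ be a blow-up limit.
\begin{itemize}
\item[(a)] In the interior of $I\times\R^n$, $v$ is a viscosity supersolution of $\cH(Dv)=0$.
\item[(b)] Let $z_0$ be an interior point, $\varphi\in C^2$ and $\cH(D\varphi(z_0))>0$. If $v-\varphi$ has a local maximum at $z_0$, then $\Q\varphi(z_0)\geq0$. If it has a local minimum, then $\Q\varphi(z_0)\leq0$.
\item[(c)] If $z_0$ is on a final face, $\varphi\in C^2$ and $\cH(D\varphi(z_0))>0$, then $v-\varphi$ has no local maximum at $z_0$ relative to $\{t\leq0\}$.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) is the stability of viscosity supersolutions under uniform convergence, since $f_k\geq-o(1)$.

For (b), suppose that there is a maximum with $\Q\varphi(z_0)<0$. Adding $|z-z_0|^4$ and a constant to $\varphi$, we make the maximum strict and equal to $0$. Choose a small ball $B$ around $z_0$ on whose closure $\cH(D\varphi)>0$ and $\Q\varphi<0$, and $\delta>0$ such that $v-\varphi\leq-2\delta$ on $\del B$. Take a smooth non-decreasing $\Phi$ which vanishes exactly on $(-\infty,-\delta]$. Then $\iint_B\Phi(v-\varphi)\Q\varphi<0$, contrary to Lemma~\ref{th:energy2}. At a minimum, argue in the same way with $\Phi\leq0$ vanishing exactly on $[\delta,\infty)$.

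For (c), suppose that there is such a maximum, and replace $\varphi$ by $\varphi-\eps t-Kt^2$. For any $\eps,K>0$ the local maximum relative to $\{t\leq0\}$ persists. Fix $\eps$ so small that still $\cH(D\varphi(z_0))>0$. The $tt$ entry of $\M$ is positive, so $\Q\varphi(z_0)<0$ once $K$ is large. The argument for a maximum in (b) used $\Phi\geq0$, so it applies on a half ball and gives a contradiction.
\end{proof}

\section{A Liouville theorem}\label{sec:liouville}

Every affine function satisfies part (b) of Proposition~\ref{th:limit}, so rigidity requires a growth condition. Any sublinear modulus is enough.

\begin{proposition}[Liouville Theorem]\label{th:liouville}
Let $v$ satisfy {\rm(a)--(c)} of Proposition~\ref{th:limit} on $I\times\R^n$, and let $v$ be constant on the initial face if there is one. Suppose that $|v(z)-v(z')|\leq\varpi(|z-z'|)$, where $\varpi$ is continuous, $\varpi(0)=0$, and $\varpi(r)/r\to0$ as $r\to\infty$. Then $v$ is constant.
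\end{proposition}

\begin{proof}
Let $\bar L$ be the Legendre transform of $\bar H$. It is convex, $C^1$ and $p'$-homogeneous. Away from the origin it is positive and $C^2$, with non-zero gradient.

For the equation $\cH(Dw)=0$, a uniformly continuous subsolution which starts below a uniformly continuous supersolution remains below it \cite{is}. Comparing $v$ with the Hopf-Lax solution, we obtain from (a) that
\begin{equation}\label{eq:lower}
v(t,x)\geq\min_{y}\Big\{v(t-S,y)+S\bar L\Big(\frac{x-y}{S}\Big)\Big\}\qquad\text{whenever } S>0 \text{ and } t,\,t-S\in I.
\end{equation}
Our task is to prove the opposite inequality.

\step{1}{The case of an initial face}
Let $I=[0,\infty)$ and, without loss of generality, $v(0,\cdot)=0$. Then $v\geq0$ by \eqref{eq:lower}, and $v\leq\varpi(t)$. If $v$ is not zero, then $v-\eps(t+\sqrt t)$ has a positive supremum for some $\eps>0$. Put
\[ \varphi_\delta=\eps(t+\sqrt t)+\delta\sqrt{1+|x|^2}. \]
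For small $\delta>0$ the function $v-\varphi_\delta$ attains its maximum, at a time in a compact subset of $(0,\infty)$ independent of $\delta$. At this point $\cH(D\varphi_\delta)\geq\eps$ and
\[ \Q\varphi_\delta=-\tfrac{\eps}{4}\,t^{-3/2}\mu'(\cH(D\varphi_\delta))+O(\delta). \]
This is negative for small $\delta$, contradicting (b). From now on, $I$ is $\R$ or $(-\infty,0]$.

\step{2}{A concave perturbation of the cost}
Fix $\eps>0$. By mollifying $y\mapsto\max(y,\eps)$ we get a smooth, convex, non-decreasing $\chi$ which is constant near $0$ and satisfies $y\leq\chi(y)\leq y+2\eps$ for $y\geq0$. Then $\ell:=\chi\circ\bar L$ is convex and $C^2$ on $\R^n$. Since $\ell\geq\bar L$, its Legendre transform satisfies $\ell^*\leq\bar H$. For $\zeta=(\tau,h)$ with $\tau>0$, define
\[ \omega(\zeta):=\tau\,\ell(h/\tau)+\eps(\tau+\sqrt\tau). \]
With $q=h/\tau$ we have $\grad\omega=\grad\ell(q)$ and $\del_\tau\omega\geq-\ell^*(\grad\ell(q))+\eps$. Therefore
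\begin{equation}\label{eq:positive}
\cH(D\omega)\geq\eps.
\end{equation}

We claim that for each $\zeta$ there are $e\in\R^{1+n}$ and $c_1>0$ with
\begin{equation}\label{eq:direction}
\M(D\omega(\zeta))\geq c_1\,e\otimes e,\qquad D^2\omega(\zeta)e\cdot e=-\tfrac\eps4\tau^{-3/2}<0.
\end{equation}
If $\grad\ell(q)\neq0$, then $\M(D\omega)$ is positive definite. We take $e=(1,q)$, which is parallel to $\zeta$, and use that $\tau\ell(h/\tau)$ is $1$-homogeneous. If $\grad\ell(q)=0$, then the non-negative function $\chi'$ vanishes at $\bar L(q)$. So does $\chi''$, and hence $\grad^2\ell(q)=0$. In this case we take $e=(1,0)$, and \eqref{eq:direction} follows from \eqref{eq:M} and $\bar H_\xi(0)=0$.

\step{3}{Doubling the variables}
We show that
\begin{equation}\label{eq:twopoint}
v(z)-v(z')\leq\omega(z-z')\qquad\text{whenever } t>t'.
\end{equation}
If not, there is $c_2>0$ such that, for all small $\delta>0$, the function
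\[ W_\delta(z,z')=v(z)-\delta\sqrt{1+|z|^2}-v(z')-\omega(z-z') \]
exceeds $c_2$ somewhere. The set $\{\zeta:\varpi(|\zeta|)-\omega(\zeta)\geq c_2\}$ is a compact subset of $\{\tau>0\}$. Indeed, it is bounded because $\omega$ is at least a positive multiple of $|\zeta|$. If $\tau\to0$ within it, then $\tau\bar L(h/\tau)$ stays bounded, so $h\to0$ and $\varpi(|\zeta|)\to0$, which is impossible.

Consequently $W_\delta$ attains its maximum at some $(z_\delta,z_\delta')$. Along a subsequence, $\zeta_\delta=z_\delta-z_\delta'$ converges to a point $\zeta$ with $\tau>0$. By \eqref{eq:positive} and (c), $z_\delta$ is not on a final face when $\delta$ is small. Both points are therefore interior.

Let $P_\delta=D\omega(\zeta_\delta)$ and $Z_\delta=D^2\omega(\zeta_\delta)$, with limits $P$ and $Z$, and set
\[ \mathbf Z_\delta=\begin{pmatrix}Z_\delta&-Z_\delta\\-Z_\delta&Z_\delta\end{pmatrix}. \]
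Fix $\kappa>0$. The theorem on sums \cite[Theorem 3.2]{cil} provides symmetric matrices $X_\delta,Y_\delta$ with
\[ -\Big(\frac1\kappa+\|\mathbf Z_\delta\|\Big)\,\mathrm{Id}\leq\begin{pmatrix}X_\delta&0\\0&-Y_\delta\end{pmatrix}\leq\mathbf Z_\delta+\kappa\mathbf Z_\delta^2, \]
such that $(P_\delta,X_\delta)$ is in the closed superjet of $v-\delta\sqrt{1+|z|^2}$ at $z_\delta$, and $(P_\delta,Y_\delta)$ is in the closed subjet of $v$ at $z'_\delta$. Property (b) extends to closed jets, since $\M$ is continuous on the open set $\{\cH>0\}$. Thus
\[ \tr\big(\M(P_\delta+O(\delta))(X_\delta+O(\delta))\big)\geq0\geq\tr\big(\M(P_\delta)Y_\delta\big). \]
The matrices are bounded as $\delta\to0$, and subsequential limits $X,Y$ satisfy $\tr(\M(P)(X-Y))\geq0$.

On the other hand, testing the matrix inequality on vectors $(y,y)$ gives $X\leq Y$. Testing it on $(e,-e)$, with $e$ from \eqref{eq:direction}, gives
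\[ (X-Y)e\cdot e\leq4Ze\cdot e+8\kappa|Ze|^2. \]
Neither $Z$ nor $e$ depends on $\kappa$, so we may choose $\kappa$ to make this negative. Then
\[ \tr\big(\M(P)(X-Y)\big)\leq c_1(X-Y)e\cdot e<0. \]
This contradiction proves \eqref{eq:twopoint}.

\step{4}{Conclusion}
Letting $\eps\to0$ in \eqref{eq:twopoint} shows that \eqref{eq:lower} is an equality. Fix $(t,x)$, let $y_S$ be a minimizer in \eqref{eq:lower}, and put $q_S=(x-y_S)/S$. Comparison with $y=x$ gives $S\bar L(q_S)\leq\varpi(S|q_S|)$. Since $\varpi$ is sublinear, $q_S\to0$ as $S\to\infty$. For any $x'$,
\[ v(t,x')-v(t,x)\leq S\Big[\bar L\Big(q_S+\frac{x'-x}{S}\Big)-\bar L(q_S)\Big]\longrightarrow\grad\bar L(0)\cdot(x'-x)=0. \]
So $v$ does not depend on $x$. By the equality in \eqref{eq:lower}, it does not depend on $t$ either.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

It remains to produce a non-constant blow-up limit from a failure of \eqref{eq:main}. We use a scaling with two parameters, a length $r$ and a gradient size $\lambda$. The following lemma is checked by substitution.

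\begin{lemma}\label{th:scaling}
Given a point $z_0$, $r>0$ and $\lambda\geq1$, let $\Psi(t,x)=z_0+(r\lambda^{1-p}t,rx)$ and define $M$ by $c(z_0)g(M)=\lambda^p$. If $(u,m)$ solves \eqref{eq:HJ}--\eqref{eq:FP}, then
\[ \tilde u=\frac{u\circ\Psi-u(z_0)}{r\lambda},\qquad\tilde m=\frac{m\circ\Psi}{M} \]
solve the same system with data
\[ \tilde A=\frac{A\circ\Psi}{r\lambda^{p-1}},\qquad\tilde H(z,\xi)=\frac{H(\Psi(z),\lambda\xi)}{\lambda^p},\qquad\tilde f(z,m)=\frac{f(\Psi(z),Mm)}{\lambda^p}. \]
The function $\tilde g(m)=g(Mm)/g(M)$ satisfies \eqref{eq:g} and $\tilde g(1)=1$. The bounds \eqref{eq:growth} hold for $\tilde H,\tilde f,\tilde g$ with a structural constant, and $|\grad\tilde A|\leq\Lambda\lambda^{1-p}$.
\end{lemma}

The rescaled diffusion is small when $\lambda$ is much larger than $(\nu/r)^{1/(p-1)}$. This dictates the modulus of continuity used below.

\begin{proof}[Proof of Theorem~\ref{th:main}]
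\step{1}{A family of moduli}
Choose $\vartheta\in(\beta,1)$ with $\vartheta/(p-\vartheta(p-1))\geq\theta$. In particular $\vartheta\geq\theta$. Define
\[ \lambda(r)=r^{\vartheta-1}+(\nu/r)^{\frac1{p-1}},\qquad a(r)=r\lambda(r)=r^\vartheta+\nu^{\frac1{p-1}}r^\beta,\qquad\tau(r)=r\lambda(r)^{1-p}. \]
Both $a$ and $\tau$ are increasing bijections of $[0,\infty)$, and for all $\rho,r>0$,
\begin{equation}\label{eq:doubling}
\min(\rho^\beta,\rho^\vartheta)\leq\frac{a(\rho r)}{a(r)}\leq\max(\rho^\beta,\rho^\vartheta),\qquad\frac{\tau(\rho r)}{\tau(r)}\geq\min(\rho,\rho^2).
\end{equation}
For $K\geq0$ and $z\neq z'$, let
\[ r_K(z,z')=\max\big(|x-x'|,\ \tau^{-1}(K^{p-1}|t-t'|)\big). \]
The map $K\mapsto Ka(r_K(z,z'))$ is an increasing bijection of $[0,\infty)$. Let $K(z,z')$ be the value of $K$ at which it equals $|u(z)-u(z')|$.

Let $\Gamma$ be the union of $[0,T]\times\del B_2$ with those of the faces $\{t=0\}$, $\{t=T\}$ on which nothing is assumed. Put $d(z)=\min(1,\dist(z,\Gamma))$ and
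\[ \mathcal K=\sup_{z\neq z'}\ \min(d(z),d(z'))^{n+1}K(z,z'). \]
This is finite because $u$ is Lipschitz.

It suffices to bound $\mathcal K$ in terms of $\vartheta$ and the structure. Indeed, on the set in the theorem we then have $|u(z)-u(z')|\leq Ca(|x-x'|)+Ca(r)$, where $\tau(r)=C|t-t'|$. If the first term of $\lambda(r)$ is the larger one, then $\tau(r)\geq2^{1-p}r^{p-\vartheta(p-1)}$, and so $a(r)\leq2r^\vartheta\leq C|t-t'|^\theta$. Otherwise $\tau(r)\geq2^{1-p}r^2/\nu$, and so $a(r)\leq C\nu^{1/(p-1)}(\nu|t-t'|)^{\beta/2}$. This gives \eqref{eq:main}.

Suppose then that $\mathcal K_k\to\infty$ along a sequence of solutions with the same structure. The viscosities may vary with $k$, and so may $\lambda$, $a$ and $\tau$. We omit the index on these functions and on the solutions. Choose $z_k,z_k'$ such that
\[ d_k^{n+1}K_k\geq\tfrac12\mathcal K_k,\qquad\text{where } d_k=\min(d(z_k),d(z'_k)),\quad K_k=K(z_k,z'_k). \]
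Then $K_k\to\infty$. With $C_1=2^{n+2}$ and $r_k=r_{K_k}(z_k,z_k')$, we have
\begin{equation}\label{eq:nearmax}
|u(z_k)-u(z_k')|=K_ka(r_k),\qquad K(z,z')\leq C_1K_k\quad\text{if } d(z),d(z')\geq d_k/2.
\end{equation}

\step{2}{The scale is small}
Let $0<\delta\leq1/2$. Compare $u(z_k)$ with its average over the spatial ball of radius $\delta d_k$ around $z_k$. By \eqref{eq:nearmax}, \eqref{eq:doubling} and the $L^1$ bound,
\[ |u(z_k)|\leq C_1K_k\delta^\beta a(d_k)+C(\delta d_k)^{-n}. \]
The same holds at $z_k'$. Since $a(d_k)\geq d_k$, it follows that
\[ \frac{a(r_k)}{a(d_k)}\leq2C_1\delta^\beta+\frac{C\delta^{-n}}{d_k^{n+1}K_k}. \]
Let $k\to\infty$ and then $\delta\to0$. The ratio on the left tends to zero, and so $r_k/d_k\to0$ by \eqref{eq:doubling}.

\step{3}{The blow-up}
Apply Lemma~\ref{th:scaling} at $z_k$, with length $r_k$ and gradient size $\lambda_k=K_k\lambda(r_k)$, and call the result $(u_k,m_k)$. For large $k$ we have $\lambda_k\geq K_k\geq1$, and the unit of time is $K_k^{1-p}\tau(r_k)\leq r_k$. The point $z_k'$ corresponds to a point of $[-1,1]\times\overline B_1$ at which $|u_k|=1$, while $u_k(0)=0$.

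Consider two points of the rescaled domain within distance $d_k/(2r_k)$ of the origin, and let $l$ be the distance between them. Define $\rho$ by $\min(\rho,\rho^2)=C_1^{p-1}l$. By \eqref{eq:doubling}, the corresponding original points satisfy $r_{C_1K_k}\leq\rho r_k$. By \eqref{eq:nearmax}, the values of $u_k$ at the two points differ by at most
\begin{equation}\label{eq:modulus}
C_1\frac{a(\rho r_k)}{a(r_k)}\leq C\big(l^{\beta/2}+l^\vartheta\big)=:\varpi(l).
\end{equation}

The rescaled time intervals have length tending to infinity. Along a subsequence, either both endpoints go to infinity, or one does and the other stays bounded. In the second case we shift time by a bounded amount to place that endpoint at $0$. The corresponding face is not part of $\Gamma$, because $d_k/r_k\to\infty$. In all cases the domains exhaust $I\times\R^n$ for one of our three intervals $I$. By \eqref{eq:modulus}, a subsequence of $u_k$ converges locally uniformly to a non-constant function $v$ with modulus $\varpi$.

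We check that this is a blow-up sequence. After extraction, $z_k\to z_*$, and $g_k$ converges in $C^1_{\rm loc}((0,\infty))$ by \eqref{eq:g}. The choice of $\lambda_k$ gives
\[ 0\leq A_k\leq K_k^{1-p}\,\mathrm{Id},\qquad|\grad A_k|\leq\Lambda K_k^{1-p}. \]
The rest of \eqref{eq:blowup} follows from (C) and the continuity in (B), since $\lambda_k\to\infty$ and $r_k\to0$. On an initial face $|\grad u_k|\leq\Lambda/\lambda_k$, so $v$ is constant there. On a final face $g_k(m_k)\leq C\lambda_k^{-p}$, so $m_k\to0$ by \eqref{eq:glower}.

Propositions~\ref{th:limit} and \ref{th:liouville} now force $v$ to be constant, a contradiction.
\end{proof}

\section{Continuous equilibria}\label{sec:global}

We work under the hypotheses of Theorem~\ref{th:global}, and constants may now depend on $\alpha$, $\|u_0\|_{W^{1,\infty}}$ and $\|m_T\|_\infty$. Two lemmas precede the proof. The first builds classical approximations by slowing the growth of the coupling at high densities; this is why Theorem~\ref{th:main} was stated for the whole class \eqref{eq:g}. The second is a duality inequality. That inequality, and the way it is used, are adapted from \cite{c,cgpt}.

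Put $\gamma=\min\big(1,\frac1{(n+2)\alpha}\big)$ and
\[ \pi_j(m)=m\Big(1+\frac mj\Big)^{\gamma-1},\qquad g_j=\pi_j^\alpha,\qquad f_j(z,m)=f(z,\pi_j(m)),\qquad A_j=A+\tfrac1j\,\mathrm{Id}. \]
We have $mg_j'/g_j=\alpha\big(1-(1-\gamma)\frac{m}{j+m}\big)$. Hence, after enlarging $\Lambda$, these data satisfy (A)--(C) with a structure independent of $j$. Let $u_{0,j}$ and $m_{T,j}$ be mollifications of $u_0$ and $m_T$.

\begin{lemma}\label{th:approx}
The system with data $A_j,H,f_j,u_{0,j},m_{T,j}$ has a classical solution $(u_j,m_j)$. With constants independent of $j$, it satisfies \eqref{eq:main} on $[0,T]\times\T^n$ with $\nu+1/j$ in place of $\nu$, and
\begin{equation}\label{eq:globalenergy}
\sup_t\|u_j(t)\|_{L^1}+\iint\Big(m_jg_j(m_j)+(1+m_j)|\grad u_j|^p\Big)\leq C.
\end{equation}
\end{lemma}

\begin{proof}
We use the linear parabolic theory of \cite{lsu}. Let $X$ be the Banach space of functions $w$ such that $w$ and $\grad w$ are continuous on $[0,T]\times\T^n$. Given $w\in X$ and $\kappa\in[0,1]$, solve \eqref{eq:FP} with matrix $A_j$, drift $\kappa^{p-1}H_\xi(z,\grad w)$ and $m(T)=m_{T,j}$. The solution is non-negative and H\"older continuous, and has constant mass. Then solve
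\[ \del_tu-A_j:\grad^2u=\kappa^{p-1}\big(f_j(z,m)-H(z,\grad w)\big),\qquad u(0)=\kappa u_{0,j}. \]
The map $(w,\kappa)\mapsto u$ is continuous and compact, and it vanishes for $\kappa=0$. Its fixed points belong to $C^{1,2}$, by the $L^q$ and Schauder estimates. By the Leray-Schauder theorem \cite[Theorem 11.6]{gt}, there is a fixed point for $\kappa=1$ provided that all fixed points with $0<\kappa\leq1$ lie in a bounded subset of $X$.

For such a fixed point let $U=\kappa u$. Then $(U,m)$ solves \eqref{eq:HJ}--\eqref{eq:FP} with Hamiltonian $\kappa^pH(z,\xi/\kappa)$ and coupling $\kappa^pf_j$. Hypotheses (B) and (C) hold with $G=\kappa^pg_j$ in place of $g$, uniformly in $\kappa$ and $j$.

\step{1}{Bounds independent of $j$}
The maximum principle gives $U\geq-C$. Integrating \eqref{eq:HJ} then gives
\[ \sup_t\|U(t)\|_{L^1}+\iint|\grad U|^p\leq C+C\iint G(m). \]
Taking $\psi=U$ in \eqref{eq:weakFP}, we find
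\[ \iint m\big(G(m)+|\grad U|^p\big)\leq C+C\|U(T)\|_{L^1}\leq C+C\iint G(m). \]
Since $G(m)\leq R^{-1}mG(m)+R^\alpha$ for every $R>0$, all these quantities are bounded. Theorem~\ref{th:main}, applied to the periodic extension, now gives \eqref{eq:main} for $U$ up to both time boundaries. For $\kappa=1$ these are the asserted estimates.

\step{2}{A gradient bound for fixed $j$}
Our choice of $\gamma$ gives $G^{n+3}\leq C_j(1+mG)$. So the right-hand side of the equation for $U$ is bounded in $L^{n+3}$. Suppose that $\lambda=\|\grad U\|_\infty\to\infty$ along a sequence of fixed points. Apply Lemma~\ref{th:scaling} at a point where $|\grad U|=\lambda$, with $r=\lambda^{1-p}$, and consider only times $t\leq0$. The matrix $A_j$ is unchanged, and by Step 1
\[ |\grad\tilde U|\leq1=|\grad\tilde U(0)|,\qquad|\tilde U(t,x)|\leq C(|x|+|t|^{1/2})^\beta. \]
The local $L^{n+3}$ norms of the rescaled right-hand side are $O(r^{p'-\frac{n+2}{n+3}})$, so they tend to zero. The first two derivatives of the rescaled initial data tend to zero too.

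By the $L^{n+3}$ estimates, the functions $\grad\tilde U$ are locally equicontinuous up to the initial time. In particular the initial time stays away from $0$. A subsequence converges, together with its gradient, to a solution $V$ of
\[ \del_tV-A_j:\grad^2V+H_\infty(z_*,\grad V)=0 \]
on a strip $(-t_*,0]\times\R^n$. The derivative of $V$ in the direction $\grad V(0)$ solves a uniformly parabolic equation with bounded drift, and attains its maximum $1$ at the origin. By the strong maximum principle it is identically $1$. This contradicts the sublinear growth of $V$.

Thus $\kappa|\grad u|\leq C_j$. It follows that the drift and $m$ are bounded, and that
\[ |\del_tu-A_j:\grad^2u|\leq C_j(1+|\grad u|). \]
Linear theory now bounds $u$ in $X$.
\end{proof}

Let $L(z,\cdot)$ be the Legendre transform of $H(z,\cdot)$. Given $F\in L^{1+1/\alpha}$, we call $w$ an \emph{$F$-subsolution} if $w$ is continuous on $[0,T]\times\T^n$, $\grad w\in L^p$, and $\del_tw-A:\grad^2w+H(z,\grad w)\leq F$ in the sense of distributions. Let $\rho_\delta$ be a standard mollifier in space and time.

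\begin{lemma}\label{th:duality}
There are numbers $\eps_\delta\to0$ such that, for every $F$-subsolution $w$, the function $w_\delta=(1-\eps_\delta)\rho_\delta*w$ satisfies
\begin{equation}\label{eq:mollified}
\del_tw_\delta-A:\grad^2w_\delta+H(z,\grad w_\delta)\leq(1-\eps_\delta)\rho_\delta*F+C\eps_\delta\qquad(\delta<t<T-\delta).
\end{equation}
Suppose moreover that $0\leq m\in L^{1+\alpha}$ is weakly continuous in time and satisfies \eqref{eq:weakFP} with a drift $b$ in place of $H_\xi$, where $m|b|^{p'}\in L^1$. Then for $0\leq t_1<t_2\leq T$,
\begin{equation}\label{eq:duality}
\Big[\int w\,dm\Big]_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int m\big(F+b\cdot\grad w-H(z,\grad w)\big)\leq\int_{t_1}^{t_2}\!\!\int m\big(F+L(z,b)\big).
\end{equation}
The inequality between the two outer terms also holds when $w$ is the maximum of two $F$-subsolutions.
\end{lemma}

\begin{proof}
By (B), (C) and the continuity of $H$, there are $\eps_\delta\to0$ such that
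\[ H(z',\xi)\geq(1-\eps_\delta)H(z,\xi)-C\eps_\delta\qquad\text{if }|z-z'|\leq\delta. \]
Write $\kappa=1-\eps_\delta$. Jensen's inequality gives
\[ (\del_t-A:\grad^2)(\rho_\delta*w)+\kappa H(z,\rho_\delta*\grad w)\leq\rho_\delta*F+C\eps_\delta. \]
Integrating $\xi\cdot H_\xi\geq2H-C_0$ along a ray gives $H(z,\kappa\xi)\leq\kappa^2H(z,\xi)+C(1-\kappa)$ for $\frac12\leq\kappa\leq1$. Multiplying the last display by $\kappa$ therefore proves \eqref{eq:mollified}.

For $0<t_1<t_2<T$, take $\psi=w_\delta$ in \eqref{eq:weakFP} and let $\delta\to0$. Fatou's lemma applies, because $m(b\cdot\grad w_\delta-H(z,\grad w_\delta))\leq mL(z,b)\in L^1$. This proves \eqref{eq:duality}, and the times $0$ and $T$ are reached by continuity.

Given two subsolutions $w^1,w^2$, use instead
\[ \psi=\tfrac12\Big(w^1_\delta+w^2_\delta+\sqrt{(w^1_\delta-w^2_\delta)^2+\delta^2}\Big). \]
This is a convex function of $(w^1_\delta,w^2_\delta)$ whose partial derivatives are non-negative with sum $1$. Since $A\geq0$ and $H$ is convex, $\psi$ satisfies \eqref{eq:mollified} as well, and we conclude as before.
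\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:global}]
\step{1}{Existence}
Take the solutions of Lemma~\ref{th:approx}, and write
\[ \hat m_j=\pi_j(m_j),\qquad F_j=f(z,\hat m_j),\qquad b_j=H_\xi(z,\grad u_j). \]
By \eqref{eq:globalenergy}, $m_j$ is bounded in $L^{1+\alpha\gamma}$, $\hat m_j$ in $L^{1+\alpha}$, $F_j$ in $L^{1+1/\alpha}$, and $m_j|b_j|^{p'}$ in $L^1$. In particular $m_j$ and $m_jb_j$ are equi-integrable, and $0\leq m_j-\hat m_j\to0$ in $L^1$.

Along a subsequence, $u_j\to u$ uniformly by \eqref{eq:main}, and we have weak limits
\[ \grad u_j\rightharpoonup\grad u,\qquad m_j,\hat m_j\rightharpoonup m,\qquad F_j\rightharpoonup F,\qquad m_jb_j\rightharpoonup W. \]
Convexity of $H$ shows that $u$ is an $F$-subsolution. Since $F_j\geq f(z,0)$, it also satisfies (ii).

For every continuous vector field $\xi$ we have $\iint(W\cdot\xi-mH(z,\xi))\leq\liminf\iint m_jL(z,b_j)$. Taking the supremum over $\xi$ shows that $W=mb$ for some $b$, with
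\[ \iint mL(z,b)\leq\liminf\iint m_jL(z,b_j). \]
Passing to the limit in \eqref{eq:weakFP}, we see that $m_j(t)$ converges weakly for every $t$, and that $(m,b)$ satisfies the hypotheses of Lemma~\ref{th:duality} with $m(T)=m_T$.

Let
\[ \Delta_j=\iint(\hat m_j-m)\big(f(z,\hat m_j)-f(z,m)\big)\geq0. \]
Because $F_j$ is bounded below, $\iint m_jF_j\geq\iint\hat m_jF_j-o(1)=\Delta_j+\iint mF-o(1)$. Each $(u_j,m_j)$ satisfies the identity (iv), whose right-hand side is $\iint m_j(F_j+L(z,b_j))$. In the limit,
\[ \int u(T)\,m_T-\int u_0\,dm(0)\geq\limsup\Delta_j+\iint m\big(F+L(z,b)\big). \]
Compare this with \eqref{eq:duality} for $w=u$ on $[0,T]$. We conclude that $\Delta_j\to0$ and that both inequalities in \eqref{eq:duality} are equalities.

Since $f$ is strictly increasing, a subsequence of $\hat m_j$ converges to $m$ almost everywhere. Hence $F=f(z,m)$, and $m_j\to m$ in $L^1$. The second equality in \eqref{eq:duality} gives $b=H_\xi(z,\grad u)$ almost everywhere on $\{m>0\}$, and so $m|\grad u|^p\in L^1$. The first equality is then (iv). Thus $(u,m)$ is a continuous equilibrium, and it inherits \eqref{eq:main}.

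\step{2}{The bound on the density}
Apply Lemma~\ref{th:scaling} to $(u_j,m_j)$ at $z_0$, with $\lambda=r^{-1/(p-1)}$. The unit of time is $r^2$ and the matrix is unchanged. By \eqref{eq:main} with $\theta=\beta$, the rescaled value function is bounded for $|t|,|x|\leq2$. The rescaled density is bounded at the final time, since $M_j=g_j^{-1}(r^{-p'}/c(z_0))$ is bounded below. Lemma~\ref{th:energy1} gives
\[ \iint_{|t-t_0|<r^2,\ |x-x_0|<r}m_jg_j(m_j)\leq Cr^{n+2-p'}M_j. \]
As $j\to\infty$ we have $M_j\to(r^{-p'}/c(z_0))^{1/\alpha}$, and Fatou's lemma gives \eqref{eq:morrey}.

\step{3}{Uniqueness}
Let $(u^1,m^1)$ and $(u^2,m^2)$ be continuous equilibria, with drifts $b^i=H_\xi(z,\grad u^i)$. Apply \eqref{eq:duality} to $u^1$ and $(m^2,b^2)$, and subtract (iv) for the second equilibrium:
\[ \int(u^1-u^2)(T)\,m_T\leq\iint m^2\big(f(z,m^1)-f(z,m^2)\big). \]
Adding the symmetric inequality shows that $m^1=m^2=:m$. Put $F=f(z,m)$.

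For $u^2$ and $(m,b^2)$, \eqref{eq:duality} is an equality on $[0,T]$ by (iv). It is therefore an equality on each $[0,t]$. Comparing with the inequality for $\max(u^1,u^2)$ gives $\int(u^1-u^2)_+(t)\,dm(t)\leq0$. By continuity, $u^1\leq u^2$ on the closed support $\mathcal S$ of $m$.

Suppose that $u^1>u^2$ somewhere. For small $\eps>0$, the function $u^1-u^2-\eps/(T-t)$ has a positive maximum. The maximum points form a compact subset of $((0,T)\times\T^n)\setminus\mathcal S$. For small $\delta$, the function $u^1_\delta-u^2-\eps/(T-t)$ has a local maximum near that set, where $F=f(z,0)$. At this point (ii) and \eqref{eq:mollified} give
\[ f(z,0)+\frac{\eps}{T^2}\leq\del_tu^1_\delta-A:\grad^2u^1_\delta+H(z,\grad u^1_\delta)\leq f(z,0)+o(1), \]
which is false for small $\delta$. So $u^1\leq u^2$, and by symmetry $u^1=u^2$.

\step{4}{Dependence on the diffusion}
By Steps 1 and 3, the equilibria for any convergent sequence of matrices obey \eqref{eq:main} and the integral bounds of Step 1 with uniform constants. The argument of Step 1 applies to them, with $\pi_j$ replaced by the identity. Every subsequence thus has a further subsequence which converges, uniformly in $u$ and in $L^1$ in $m$, to a continuous equilibrium for the limiting matrix. By uniqueness the whole sequence converges.
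\end{proof}

\begin{thebibliography}{99}

\bibitem{adgu} A. Alharbi, G. Di Fazio, D. Gomes, and M. Ucer. Regularity for weak solutions to first-order local mean field games. arXiv:2411.15174.

\bibitem{c} P. Cardaliaguet. Weak solutions for first order mean field games with local coupling. arXiv:1305.7015.

\bibitem{cgpt} P. Cardaliaguet, P. J. Graber, A. Porretta, and D. Tonon. Second order mean field games with degenerate diffusion and local coupling. \emph{NoDEA} 22 (2015). arXiv:1407.7024.

\bibitem{cllp} P. Cardaliaguet, J.-M. Lasry, P.-L. Lions, and A. Porretta. Long time average of mean field games. \emph{Netw. Heterog. Media} 7 (2012).

\bibitem{cs} P. Cardaliaguet and L. Silvestre. H\"older continuity to Hamilton-Jacobi equations with superquadratic growth in the gradient and unbounded right-hand side. \emph{Comm. Partial Differential Equations} 37 (2012).

\bibitem{cv} C. H. Chan and A. Vasseur. De Giorgi techniques applied to the H\"older regularity of solutions to Hamilton-Jacobi equations. In \emph{From Particle Systems to Partial Differential Equations}, Springer, 2017.

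\bibitem{ci} M. Cirant. On the improvement of H\"older seminorms in superquadratic Hamilton-Jacobi equations. \emph{J. Funct. Anal.} (2025). arXiv:2208.00082.

\bibitem{cg} M. Cirant and A. Goffi. Maximal $L^q$-regularity for parabolic Hamilton-Jacobi equations and applications to mean field games. \emph{Ann. PDE} 7 (2021). arXiv:2007.14873.

\bibitem{cve} M. Cirant and G. Verzini. Local H\"older and maximal regularity of solutions of elliptic equations with superquadratic gradient terms. \emph{Adv. Math.} 409 (2022). arXiv:2203.06092.

\bibitem{cil} M. G. Crandall, H. Ishii, and P.-L. Lions. User's guide to viscosity solutions of second order partial differential equations. \emph{Bull. Amer. Math. Soc.} 27 (1992).

\bibitem{gt} D. Gilbarg and N. S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{go} A. Goffi. Quantitative maximal $L^2$-regularity for viscous Hamilton-Jacobi PDEs in 2D and mean field games. arXiv:2603.09515.

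\bibitem{is} H. Ishii. Uniqueness of unbounded viscosity solution of Hamilton-Jacobi equations. \emph{Indiana Univ. Math. J.} 33 (1984).

\bibitem{il} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83 (1990).

\bibitem{kz} F. Kong and X. Zeng. Maximal regularity and existence for superquadratic parabolic Hamilton-Jacobi equations: the endpoint case. arXiv:2609.33798.

\bibitem{lsu} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva. \emph{Linear and Quasilinear Equations of Parabolic Type}. American Mathematical Society, 1968.

\bibitem{ll} J.-M. Lasry and P.-L. Lions. Mean field games. \emph{Jpn. J. Math.} 2 (2007).

\bibitem{ls} H. Lavenant and F. Santambrogio. Optimal density evolution with congestion: $L^\infty$ bounds via flow interchange techniques and applications to variational mean field games. \emph{Comm. Partial Differential Equations} 43 (2018).

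\bibitem{mu} S. Mu\~noz. Classical and weak solutions to local first-order mean field games through elliptic regularity. \emph{Ann. Inst. H. Poincar\'e C} 39 (2022). arXiv:2006.07367.

\bibitem{po} A. Porretta. Regularizing effects of the entropy functional in optimal transport and planning problems. \emph{J. Funct. Anal.} 284 (2023).

\bibitem{sv} L. F. Stokols and A. F. Vasseur. De Giorgi techniques applied to Hamilton-Jacobi equations with unbounded right-hand side. \emph{Commun. Math. Sci.} 16 (2018).

\end{thebibliography}

\end{document}
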